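\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Curved minimizing cones for harmonic graphs with junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the energy model for $N$ harmonic graphs with junctions has minimizing cones with curved free boundaries in dimension three, for all large $N$. There are no such cones in lower dimensions.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we study the minimizing cones of a system of adhesive membranes, and we find the first dimension in which their free boundaries can be curved.

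\subsection{The model}
De Silva and Savin \cite{DS} described $N$ elastic membranes that stick to each other by the energy
$$J_N(U,\Omega):=\int_\Omega\left(|\nabla U|^2+W(U)\right)dx,\qquad W(U):=\sum_{i=1}^{N-1}\chi_{\{u_i>u_{i+1}\}},$$
where $\Omega\subset\R^n$ and $U=(u_1,\ldots,u_N)\in H^1(\Omega)$ satisfies $u_1\ge\ldots\ge u_N$. A minimizer consists of harmonic graphs which branch along the free boundaries $\Gamma_i:=\p\{u_i>u_{i+1}\}$.

They proved that minimizers are Lipschitz and that blow-ups are \emph{minimizing cones}, that is functions homogeneous of degree one which minimize in every ball. Each $\Gamma_i$ has locally finite $\mathcal H^{n-1}$ measure and is analytic outside a set of codimension two. For $N=3$ they found the only planar cone $V_0$ in which $\Gamma_1$ and $\Gamma_2$ meet, and they described the free boundaries outside a set of codimension three.

The free boundaries of a planar cone consist of finitely many rays, so the cone is piecewise linear, whatever the value of $N$. The singularities of codimension three are governed by the cones in $\R^3$. It is natural to ask whether these are also piecewise linear, in which case their classification would again be a finite-dimensional problem.

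\subsection{Some related works}
For $N=2$ the model is the one-phase problem of Alt and Caffarelli \cite{AC}, and the answer is positive well beyond dimension three. Minimizing cones are flat for $n=3$ by Caffarelli, Jerison and Kenig \cite{CJK}, for $n=4$ by Jerison and Savin \cite{JS}, and for $n\le6$ by the recent preprint \cite{O}. De Silva and Jerison \cite{DJ} constructed a curved cone for $n=7$. To our knowledge no curved minimizing cone for $J_N$ was known below dimension seven.

Junctions in other systems were studied by Savin and Yu \cite{SY} for the multiple membrane problem, by Ma \cite{M} for its Alt--Phillips version, and by De Silva, Savin and Shahgholian \cite{DSS} for segregated phases.

The graph of a cone in $\R^3$ resembles a soap film in $\R^4$. Taylor \cite{T} classified the soap film cones in $\R^3$. In $\R^4$, Brakke \cite{B} showed that the cone over the two-dimensional skeleton of the cube is minimizing, and Valfells \cite{V} classified the piecewise linear examples. Our cone has the same combinatorial structure as the one in \cite{B}. The proof of its minimality starts from the paired calibrations of Lawlor and Morgan \cite{LM}. The idea of absorbing the errors of a calibration into a tilt excess appears in the work of Fischer, Hensel, Laux and Simon \cite{FHLS} on locally minimizing planar networks.

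\subsection{Main results}
Our main theorem gives a negative answer to the question above.

\begin{thm}[Curved cones]\label{T1}
There exists $N_0$ such that, for every $N\ge N_0$, $J_N$ has a minimizing cone $U$ in $\R^3$ with the following properties:

a) $U$ has exactly seven distinct components, and the union of their graphs is the image, under a bi-Lipschitz map of $\R^4$, of the cone over the two-dimensional skeleton of $[-1,1]^4$;

b) one of the free boundaries contains a $C^3$ surface with nonzero mean curvature, and $U$ is not piecewise linear;

c) in each ball, $U$ is the only minimizer with its own boundary data.
\end{thm}

Adding dummy variables preserves minimality. Hence the critical dimension drops from seven for two membranes to three for many membranes.

\begin{cor}[Critical dimension]
Let $N\ge N_0$. All minimizing cones for $J_N$ in $\R^n$ are piecewise linear if and only if $n\le2$.
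\end{cor}

We deduce Theorem \ref{T1} from a result for membranes with different tensions $m=(m_1,\ldots,m_q)$, whose energy is
$$J_m(U,\Omega):=\int_\Omega\Big(\sum_{i=1}^qm_i|\nabla u_i|^2+W(U)\Big)dx.$$

\begin{thm}[Seven membranes]\label{T2}
There is a nonempty open set of weights $m\in(0,\infty)^7$ for which $J_m$ has a minimizing cone in $\R^3$ with the properties a), b), c).
\end{thm}

The known cones in dimensions $n=1,2$ from \cite{DS} join at most $n+1$ distinct membranes. A simpler version of our argument gives an explicit cone in $\R^3$ which exceeds this number.

\begin{prop}[Five membranes]\label{P5}
For all large $N$, the piecewise linear cone determined by \eqref{five} minimizes $J_N$ in $\R^3$ and has five distinct components.
\end{prop}

The idea of the proof is the following. A piecewise linear cone is dual to a polytope in $\R^4$, and the free boundary conditions impose one equation for each edge. For the polytope dual to the cube there are $24$ equations and, up to symmetries, only $22$ unknowns. We find special weights, with $m_4$ very large, for which there is a solution nevertheless. For most nearby weights the conditions can be met only by bending the free boundaries.

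The main difficulty is minimality. There is no comparison principle available, and the natural calibration fails, since a competitor gains energy by bringing into contact the regions which correspond to opposite facets of the cube. We prove a Hardy inequality, valid for all competitors, which shows that in three dimensions this gain is smaller than its cost.

We do not compute $N_0$, and we do not decide whether curved cones exist in $\R^3$ for small $N$, for example for $N=3$.

The paper is organized as follows. Section \ref{S2} contains the reduction to $J_m$ and an energy identity. In Section \ref{S3} we prove the Hardy inequality and Proposition \ref{P5}. We construct the piecewise linear cone in Section \ref{S4}, study its linearized problem in Section \ref{S5}, and bend it in Section \ref{S6}. The main theorems are proved in Section \ref{S7}.

\section{Preliminaries}\label{S2}

\subsection{Weights}
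We start by showing that it does not pay to split a group of coinciding membranes.

\begin{lem}\label{select}
Let $m_1,\ldots,m_q$ be positive integers with sum $N$, and let $U$ be the only minimizer of $J_m$ in a ball with its boundary data. Then the vector $U^\sharp$, in which each $u_i$ is repeated $m_i$ times, has the same property for $J_N$.
\end{lem}

\begin{proof}
Let $V$ have the boundary data of $U^\sharp$. Divide its components into consecutive groups of sizes $m_1,\ldots,m_q$, and form $\tilde V$ by selecting one component from each group. Then $\tilde V$ has the boundary data of $U$, and $W(\tilde V)\le W(V)$. The average of $\sum m_i|\nabla\tilde v_i|^2$ over all selections is $|\nabla V|^2$. Thus $J_N(V)\ge J_m(U)=J_N(U^\sharp)$, and equality forces $\tilde V=U$ for every selection.
\end{proof}

\subsection{Gaps and partial sums}
Set $t_k:=m_1+\ldots+m_k$, $t_0:=0$ and $m_{ij}:=t_j-t_i$. A vector $U$ with $\sum m_iu_i=0$ is determined by its gaps, or by its partial sums,
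$$w_k:=u_k-u_{k+1},\qquad s_k:=\sum_{i\le k}m_iu_i,\qquad 1\le k\le q-1.$$
We view $s$ as the piecewise linear function on $[0,t_q]$ with value $s_k$ at $t_k$ and $s_0=s_q=0$. Its slopes are the $u_i$'s, so $U$ is ordered exactly when $s$ is concave. We have
$$s=Gw,\qquad \sum m_i|\nabla u_i|^2=\nabla w\cdot G\nabla w,\qquad G_{kl}=G_{lk}:=\frac{t_k(t_q-t_l)}{t_q}\quad(k\le l).$$
For $F\subset\{1,\ldots,q-1\}$ we denote by $G_F$ the corresponding principal submatrix. It is the matrix of the system obtained by merging the membranes between consecutive elements of $F$. We write $ij\prec F$ if $i<j$ are consecutive in $F\cup\{0,q\}$.

Let $\sigma\in\R^{q-1}$, and set $\sigma_0=\sigma_q=0$. The gaps $w^0$ of the least concave majorant of $\sigma$ are characterized by
\begin{equation}\label{lcp}
Gw^0=\sigma+\lambda,\qquad w^0\ge0,\quad\lambda\ge0,\quad w^0\cdot\lambda=0.
\end{equation}
Equivalently, $w^0$ minimizes $\frac12v\cdot Gv-\sigma\cdot v$ over $v\ge0$. This is the classical description of the projection onto ordered vectors, see \cite{BBBB}. In particular $w^0$ and $\lambda$ are Lipschitz in $\sigma$ and continuous in $G$.

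Let $w^F$ be the gaps of the linear interpolation of $\sigma$ with nodes in $F\cup\{0,q\}$, that is $w^F=G_F^{-1}\sigma_F$ on $F$ and $w^F=0$ off $F$. We measure how far $F$ is from being the correct set of nodes by
$$\rho:=\sum_{k\notin F}w^0_k+\sum_{k\in F}\lambda_k.$$
Then
\begin{equation}\label{rho}
G(w^0-w^F)\ge0,\qquad c\rho\le|w^0-w^F|\le C\rho,
\end{equation}
with $c,C$ depending only on $q$ and on bounds for the eigenvalues of $G$. The first inequality holds since a concave majorant of $\sigma$ lies above all its interpolations. The other two hold since $w^0-w^F=w^0$ off $F$ and $G(w^0-w^F)=\lambda$ on $F$.

\subsection{An energy identity}
Let $\sigma:\R^3\to\R^{q-1}$ be Lipschitz and homogeneous of degree one, and let $U_\sigma$ be the cone with gaps $w^0(\sigma(x))$. The union of its graphs is the set of points $(x,y)\in\R^4$ where $\max_{0\le k\le q}(\sigma_k(x)-t_ky)$ is attained more than once.

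By a \emph{competitor} we mean an ordered $V\in H^1_{loc}\cap L^\infty_{loc}$ with $\sum m_iv_i=0$ which equals $U_\sigma$ outside a ball. It suffices to compare with such functions. Indeed, truncating the components at a high level in the ball, and then subtracting the weighted average, lowers the energy strictly unless it leaves $V$ unchanged.

We denote by $w$, $s$ the gaps and partial sums of $V$, and we set
$$F(x):=\{k\,|\ w_k(x)>0\},\qquad F_0(x):=\{k\,|\ w^0_k(x)>0\}.$$
The function $\rho(x)$ is computed from $\sigma(x)$ and $F(x)$. We also define
$$R:=(\nabla s_k-\nabla\sigma_k)_{k\in F},\qquad \D:=\int R\cdot G_F^{-1}R\,dx,$$
\begin{equation}\label{gF}
g_F:=\#F-\nabla\sigma_F\cdot G_F^{-1}\nabla\sigma_F=-1+\sum_{ij\prec F}\Big(1-\frac{|\nabla\sigma_j-\nabla\sigma_i|^2}{m_{ij}}\Big).
\end{equation}
Almost everywhere $\nabla w=0$ off $F$, and $\nabla w=G_F^{-1}(\nabla\sigma_F+R)$ on $F$. Hence the energy density of $V$ is $R\cdot G_F^{-1}R+g_F+2\nabla w\cdot\nabla\sigma$. Since $R=0$ for $U_\sigma$ itself, we obtain in any large ball
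\begin{equation}\label{id}
J_m(V)-J_m(U_\sigma)=\D+\int(g_F-g_{F_0})\,dx+2\int\nabla(w-w^0)\cdot\nabla\sigma\,dx.
\end{equation}

\section{A Hardy inequality}\label{S3}

In this section we show that $\D$ controls the distance from $V$ to $U_\sigma$. The difficulty is that $R_k$ gives information only in the set $\{w_k>0\}$, which is arbitrary. We use the function
$$\Psi:=\frac12(w-w^0)\cdot G(w-w^0)+w\cdot\lambda\ \ge0.$$

\begin{lem}\label{point}
Let $\sigma,w\in H^1_{loc}\cap L^\infty_{loc}$, with $w\ge0$ and $\sigma$ not necessarily homogeneous. Then a.e., for every vector $Z$,
$$\p_Z\Psi\ge\p_Z\sigma\cdot(w^0-w^F)-C|Z|(\sqrt\Psi+\rho)|R|.$$
Moreover, if all components of $G^{-1}v$ are at least $\beta>0$, then $v\cdot(w^0-w^F)\ge c\beta\rho$.
\end{lem}

\begin{proof}
By \eqref{lcp}, $\Psi$ is the difference between $\frac12w\cdot Gw-\sigma\cdot w$ and its minimum over $w\ge0$. The gradient of this minimum with respect to $\sigma$ is $-w^0$, hence
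$$\p_Z\Psi=(Gw-\sigma)\cdot\p_Zw+(w^0-w)\cdot\p_Z\sigma.$$
We insert the formula for $\nabla w$ and use that $G_F^{-1}(Gw-\sigma)_F=(w-w^F)_F$. We find
$$\p_Z\Psi=(w-w^F)_F\cdot RZ+(w^0-w^F)\cdot\p_Z\sigma.$$
Both statements now follow from \eqref{rho}.
\end{proof}

Next we construct a vector field which is almost parallel and has positive divergence.

\begin{lem}\label{field}
Let $n\ge2$, $0<\gamma<n-1$, $\theta>0$, and let $e$ be a unit vector. There is a smooth nonvanishing vector field $Z$ in $\R^n\setminus\{0\}$, homogeneous of degree $-\gamma$, which makes an angle less than $\theta$ with $e$ and satisfies $\dv Z>0$.
\end{lem}

\begin{proof}
With $\tau:=x\cdot e/|x|$, let
$$Z:=|x|^{-\gamma}\exp(\Lambda\tau)\Big(\frac x{|x|}+K(1-\tau)e\Big).$$
The last factor has component $1+(K-1)(1-\tau)$ along $e$, and its orthogonal component has length at most $\sqrt{2(1-\tau)}$. So the angle is small if $K$ is large. Also,
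$$|x|^{\gamma+1}\exp(-\Lambda\tau)\dv Z=n-1-\gamma+K(1-\tau)\left[\Lambda(1-\tau^2)-1-(1+\gamma)\tau\right].$$
The bracket is nonnegative if $\tau\le-1/(1+\gamma)$, and is at least $c\Lambda(1-\tau)-C$ otherwise. The last term is therefore at least $-CK/\Lambda$, and we take $\Lambda$ large.
\end{proof}

We apply the lemmas when one very heavy membrane almost decouples the system. We split the gaps into $I_1:=\{1,\ldots,q_1\}$ and $I_2:=\{q_1+1,\ldots,q-1\}$. We fix numbers $m_k^0>0$ for $k\ne q_1+1$, and vectors $p_k^0\in\R^3$ with $p_0^0=p_q^0=0$, such that each of the families $(p^0_k)_{k\in I_1}$, $(p^0_k)_{k\in I_2}$ is linearly independent. A pair $i\le q_1<j$ is \emph{forbidden} if there is no $x\ne0$ with
$$p_i^0\cdot x=\max_{0\le k\le q_1}p_k^0\cdot x,\qquad p_j^0\cdot x=\max_{q_1<k\le q}p_k^0\cdot x.$$
Let $\mathcal E$ be the set of points $x\neq0$ such that $ij\prec F(x)$ for some forbidden pair.

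\begin{prop}[Hardy inequality]\label{hardy}
There exist $\delta_0,C_0>0$, depending only on the data above, such that if
$$m_{q_1+1}\ge\delta_0^{-1},\qquad|m_k-m_k^0|\le\delta_0\quad(k\ne q_1+1),\qquad|\nabla\sigma_k-p_k^0|\le\delta_0,$$
then $\mathcal E=\emptyset$ for $U_\sigma$, and every competitor satisfies
$$\int\frac{|w-w^0|^2+\rho^2}{|x|^2}\,dx\le C_0\D,\qquad|\mathcal E|\le C_0\D.$$
\end{prop}

\begin{proof}
As $\delta_0\to0$, $G$ converges to a positive definite block diagonal matrix $G^0$. Its blocks are $\min\{t_k,t_l\}$ on $I_1$ and $\min\{t_q-t_k,t_q-t_l\}$ on $I_2$, computed with the weights $m^0$. The constants below are thus independent of $\delta_0$.

We freeze the gaps of the competitor in $I_2$ and set
$$\hat\sigma:=\sigma_{I_1}-G_{I_1I_2}w_{I_2}.$$
Let $\hat w^0,\hat\lambda,\hat\rho,\hat\Psi$ be computed from $G_{I_1}$, $\hat\sigma$ and $w_{I_1}$. The corresponding $R$ is the restriction of $R$ to $F\cap I_1$. If $w_{I_2}=w^0_{I_2}$, then $(\hat w^0,\hat\lambda)=(w^0,\lambda)_{I_1}$ by \eqref{lcp}. Hence $\hat\Psi$ has compact support, and
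\begin{equation}\label{hat}
|\hat w^0-w^0_{I_1}|+|\hat\lambda-\lambda_{I_1}|\le C\delta_0|w-w^0|,\qquad|\nabla\hat\sigma-\nabla\sigma_{I_1}|\le C\delta_0(1+|R|).
\end{equation}
By linear independence there is a unit vector $e$ such that $(G^0_{I_1})^{-1}(p^0_k\cdot e)_{k\in I_1}$ has positive components. We take $Z$ from Lemma \ref{field} with $n=3$, $\gamma=1$ and $\theta$ small. For small $\delta_0$, Lemma \ref{point} and \eqref{hat} give
$$\dv(\hat\Psi Z)\ge c\,\frac{\hat\Psi}{|x|^2}+c\,\frac{\hat\rho}{|x|}-C\,\frac{\sqrt{\hat\Psi}+\hat\rho}{|x|}\,|R|.$$
By \eqref{hat} we have $\hat\rho\le C|x|+C\delta_0|w-w^0|$, so $\hat\rho^2\le C|x|\hat\rho+C\delta_0^2|w-w^0|^2$. We may integrate, since $\hat\Psi\in H^1\cap L^\infty$ and $Z\in W^{1,1}_{loc}\cap L^2_{loc}$. We obtain
$$\int\frac{\hat\Psi+\hat\rho^2}{|x|^2}\,dx\le C\D+C\delta_0^2\int\frac{|w-w^0|^2}{|x|^2}\,dx.$$
The same holds with $I_1$ and $I_2$ interchanged. We add the two estimates, use \eqref{hat} again, and absorb the last term. This proves the first inequality.

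For the other two claims it suffices to show that $\rho\ge c|x|$ in $\mathcal E$. Otherwise, letting $\delta_0\to0$, we find a unit vector $x$, a set $F$ and a forbidden pair $ij\prec F$ such that $\rho=0$ for the matrix $G^0$ and $\sigma_k=p_k^0\cdot x$. For $0\le k\le q_1$ the numbers $(G^0w^0)_k$ are nondecreasing, and they are constant for $k\ge i$. They lie above $\sigma_k$, with equality at $k=i$. Hence $\sigma_i=\max_{k\le q_1}\sigma_k$. Similarly $\sigma_j=\max_{k>q_1}\sigma_k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P5}]
Let $m=(1,1,N-4,1,1)$ and $q_1=2$. We consider $U_\sigma$ with $\sigma_k=p_k\cdot x$, where
\begin{equation}\label{five}
\begin{aligned}
p_2&=e_1+\sqrt{1-4/N}\,e_2,\qquad&p_1&=\tfrac12p_2+\tfrac1{\sqrt2}e_3,\\
p_3&=e_1-\sqrt{1-4/N}\,e_2,&p_4&=\tfrac12p_3-\tfrac1{\sqrt2}e_3.
\end{aligned}
\end{equation}
Then $p_k\cdot p_l=G_{kl}$, except that $p_1\cdot p_4=G_{14}-\frac12$. By \eqref{gF}, $g_F=-1/(N-2)$ if $F=\{1,4\}$, and $g_F=0$ otherwise. For the limit vectors as $N\to\infty$ the pair $14$ is forbidden, since the two conditions give $\sqrt2x_3\ge|p^0_2\cdot x|$ and $-\sqrt2x_3\ge|p^0_3\cdot x|$. Thus \eqref{id} and Proposition \ref{hardy} imply
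$$J_m(V)-J_m(U_\sigma)\ge\Big(1-\frac{C_0}{N-2}\Big)\D,$$
and we apply Lemma \ref{select}. No gap vanishes identically, by the choice of $e$ in the proof above.
\end{proof}

\section{A piecewise linear cone with seven membranes}\label{S4}

From now on $q=7$ and $q_1=3$.

\subsection{Two tetrahedra}
Consider the points
$$\begin{array}{llll}
a_0=(1,0,0),&a_1=(-1,1,0),&a_2=(0,-2,1),&a_3=(0,0,-1),\\
b_0=(0,0,0),&b_1=(1,0,0),&b_2=(1,1,0),&b_3=(1,1,2),
\end{array}$$
and let
$$(p^0_0,p_1^0,p_2^0,p^0_3):=(a_1,a_3,a_0,a_2)-a_1,\qquad(p^0_4,p_5^0,p_6^0,p^0_7):=(b_3,b_2,b_1,b_0).$$
In each of the two groups the three increments $p^0_k-p^0_{k-1}$ are orthogonal, and we let $m_k^0$ be their squared lengths. Thus $(m_1^0,m_2^0,m_3^0)=(3,2,6)$ and $(m_5^0,m_6^0,m_7^0)=(4,1,1)$. Notice also that
\begin{equation}\label{dual}
a_i\cdot b_j\quad\mbox{does not depend on $j$, for $j\ne i$.}
\end{equation}

For each nonempty proper subset $S$ of $\{0,1,2,3\}$ there is a vector $x_S$ such that $x_S\cdot a_i$ is maximal exactly for $i\in S$, and $x_S\cdot b_j$ is maximal exactly for $j\notin S$. Indeed, we take $x_{\{i\}}=a_i$ and
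$$\begin{array}{lll}
x_{01}=(1,2,0),&x_{02}=(5,-2,1),&x_{03}=(1,0,-1),\\
x_{12}=(-7,-1,4),&x_{13}=(-1,1,-2),&x_{23}=(0,-1,-1),\\
x_{012}=(1,2,5),&x_{013}=(1,2,-1),&x_{023}=(1,-1,-1),\\
x_{123}=(-2,-1,-1).&&
\end{array}$$
So every choice of one point from each pair $\{(0,a_i),(1,b_i)\}$ spans a tetrahedral facet of the convex hull of these eight points of $\R^4$. The $16$ facets form a closed sphere, hence there are no others, and the hull is combinatorially a cross-polytope.

In terms of the indices $0,\ldots,7$, its four \emph{diagonals} are $06$, $14$, $27$, $35$. They are forbidden pairs in the sense of Section \ref{S3}. The other $24$ pairs are \emph{edges}. We write all edges, triangles and tetrahedra of this complex with increasing indices.

\subsection{The edge equations}
We look for vectors $p_k$ and numbers $h_k$, with $p_0=p_7=0$ and $h_0=0$, such that
\begin{equation}\label{edge}
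\frac{|p_j-p_i|^2}{m_{ij}}=1+h_j-h_i\qquad\mbox{for each edge $ij$.}
\end{equation}
The complex is simply connected, so such an $h$ exists if and only if
\begin{equation}\label{tri}
\frac{|p_k-p_i|^2}{m_{ik}}+\frac{|p_j-p_k|^2}{m_{kj}}-\frac{|p_j-p_i|^2}{m_{ij}}=1\qquad\mbox{for each triangle $ikj$.}
\end{equation}

\begin{prop}\label{flat}
For each small $\eps>0$ there is a solution $(m^*,p,h)$ of \eqref{edge} with $m_4^*=1/\eps$, such that $p\to p^0$ and $m^*_k\to m_k^0$, $k\ne4$, as $\eps\to0$. Moreover:

a) the points $(t_k,p_k)$ are the vertices of a cross-polytope with the diagonals above;

b) on the diagonals, \eqref{edge} holds with an error at most $C_1\eps$, with $C_1$ independent of $\eps$;

c) for fixed $m=m^*$, the only solutions of the linearization of \eqref{edge} are $\dot p_k=Ap_k$, $\dot h=0$, with $A$ antisymmetric;

d) the weights $m$ near $m^*$ for which \eqref{edge} has a solution near $(p,h)$ lie in a closed set of measure zero.
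\end{prop}

\begin{proof}
Write $m_4=1/\eps$, $h_k=\eps H_k$ for $k\le3$, and $h_k=-1+\eps H_k$ for $k\ge4$. The system becomes
$$\frac{|p_j-p_i|^2}{m_{ij}}=1+\eps(H_j-H_i),\qquad\frac{|p_j-p_i|^2}{\eps m_{ij}}=H_j-H_i,$$
for the $12$ edges inside the groups and the $12$ edges across, respectively. It is smooth up to $\eps=0$, where $\eps m_{ij}=1$ in the second family. At $\eps=0$ the first family says that the increments in each group are orthogonal, with squared lengths $m_k$. The second says that $a_i\cdot b_j$, $i\ne j$, is the sum of a function of $i$ and a function of $j$. Call such arrays \emph{trivial}. By \eqref{dual}, $(m^0,p^0)$ is a solution for a suitable $H$.

We claim that the differential in $(m,p,H)$ is onto at this point. This is clear for the first family. To first order, that family is preserved if we apply to each group a matrix which is antisymmetric, or diagonal in the basis of its increments, and adjust $m$. Then $a_i\cdot b_j$ changes by $a_i\cdot\Lambda b_j$. The increments are the coordinate directions and $(1,-1,-1)$, $(1,0,1)$, $(-1,-2,1)$, so $\Lambda$ ranges over the hyperplane
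$$\Lambda_{12}+\Lambda_{21}+\Lambda_{23}+\Lambda_{32}=0.$$
The $a_i$'s and the $b_j$'s are affinely independent, hence every array equals $a_i\cdot\Lambda b_j$, for some $3\times3$ matrix $\Lambda$, up to a trivial one. The matrix $(2,1,1)^T(1,0,0)$ is not in the hyperplane, and it gives the array $(3\delta_{i0}-1)(1-\delta_{j0})$, which is trivial off the diagonal. Since variations of $H$ produce all trivial arrays, the claim follows.

The implicit function theorem gives the solutions. Part a) holds since the points $(\eps t_k,p_k)$ converge to a shear of the simplicial polytope above. Part b) holds since both sides of \eqref{edge} are $O(\eps)$ when $i\le3<j$.

It suffices to check c) for the rescaled system at $\eps=0$, because the dimension of the kernel is upper semicontinuous. If $\dot m=0$, each group undergoes an infinitesimal rotation. The relative rotation $\Lambda$ satisfies $(a_i-a_{i'})\cdot\Lambda(b_j-b_{j'})=0$ whenever $i,i',j,j'$ are distinct. Its axis is then orthogonal to the six vectors $x_{ii'}$, which span $\R^3$. Thus $\Lambda=0$ and $\dot H=0$.

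Finally, the solutions form a manifold of dimension $7+18+7-24=8$, on which $SO(3)$ acts with three-dimensional orbits without changing $m$. The projection to $m\in\R^7$ has rank at most $5$, and d) follows from Sard's theorem.
\end{proof}

We now fix $\eps$ so small that $m^*$ and $\sigma_k=p_k\cdot x$ satisfy the hypotheses of Proposition \ref{hardy} with $\delta_0/2$, and
\begin{equation}\label{eps}
C_0C_1\eps\le1/2.
\end{equation}
All later constants may depend on $\eps$.

\subsection{Faces, sides and corners}\label{geom}
For $z=(x,y)\in\R^4$ let $\ell_k(z):=p_k\cdot x-t_k^*y$, and define the \emph{cells}
$$E_k:=\{\ell_k=\max_j\ell_j\},\qquad E_T:=\bigcap_{k\in T}E_k,\qquad\mathcal K:=\bigcup_{ij}E_{ij},$$
where $T$ is a simplex of the complex. The $E_T$'s form the normal fan of the polytope. Thus $\mathcal K$ is piecewise linearly equivalent to the cone over the two-dimensional skeleton of the cube.

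For an edge, $E_{ij}$ is the graph of $u^*_{ij}:=(p_j-p_i)\cdot x/m_{ij}$ over a convex cone $D_{ij}\subset\R^3$, which we call a \emph{face}. For a triangle, $E_{ikj}$ projects onto a planar sector $\Gamma_{ikj}$, which we call a \emph{side}. The faces $D_{ik}$ and $D_{kj}$ lie in the direction of one of its unit normals $\nu$, and $D_{ij}$ lies in the opposite direction. On the side, the functions $u=u^*$ coincide and satisfy
\begin{equation}\label{J1}
\begin{gathered}
m_{ik}\nabla u_{ik}+m_{kj}\nabla u_{kj}=m_{ij}\nabla u_{ij},\\
m_{ik}|\nabla u_{ik}|^2+m_{kj}|\nabla u_{kj}|^2-m_{ij}|\nabla u_{ij}|^2=1.
\end{gathered}
\end{equation}
For three functions that coincide on a surface, with $u_{ik}\geq u_{kj}$, this is equivalent to
\begin{equation}\label{J2}
\p_\nu(u_{ik}-u_{ij})=\sqrt{\frac{m_{kj}}{m_{ik}m_{ij}}}=:\beta^+,\qquad\p_\nu(u_{ij}-u_{kj})=\sqrt{\frac{m_{ik}}{m_{kj}m_{ij}}}=:\beta^-.
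\end{equation}

For a tetrahedron $T=iklj$, $E_T$ projects onto a ray, which we call a \emph{corner}. Subtract from $p_k$ and $p_l$ the linear interpolation of $p_i$ and $p_j$ in the variable $t$, and call the results $p_k'$, $p_l'$. They are orthogonal to the corner. The equations \eqref{tri} for the triangles of $T$ say exactly that their Gram matrix is the matrix $G$ of the weights $(m_{ik},m_{kl},m_{lj})$. Their angle $\theta\in(0,\pi/2)$ therefore satisfies
$$\cos^2\theta=\frac{m_{ik}m_{lj}}{m_{il}m_{kj}}.$$
Choose the polar angle $\vartheta$ around the corner so that $p'_k$ and $p'_l$ point to $-\theta/2$ and $\theta/2$. Then, near the corner,
$$D_{ik}=\Big\{-\frac\theta2-\frac\pi2\le\vartheta\le\frac\theta2\Big\},\qquad D_{lj}=\Big\{-\frac\theta2\le\vartheta\le\frac\theta2+\frac\pi2\Big\},$$
and the other four faces fill the four sectors determined by these two. For equal weights this is the cone $V_0$ of \cite{DS}.

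\section{The linearized problem}\label{S5}

In this section $m=m^*$. We identify homogeneous functions and cones with their restrictions to $S^2$. Each face is then a spherical quadrilateral, and $\Delta=\Delta_{S^2}+2$ on functions of degree one. Let $d$ be the distance to the vertices of the face. On a face or a side, $\mathcal C^r_\beta$ denotes the space with norm
$$\sup_x\Big(\sum_{l\le r}d^{\,l-\beta}|D^lf|+d^{\,r+\frac12-\beta}[D^rf]_{C^{1/2}(B_{d/2}(x))}\Big).$$
We study the following problem for functions $\phi_{ij}$ of degree one:
\begin{equation}\label{L}
\begin{cases}
\Delta\phi_{ij}=f_{ij}&\mbox{in $D_{ij}$},\\
m_{ik}\phi_{ik}+m_{kj}\phi_{kj}=m_{ij}\phi_{ij}&\mbox{on $\Gamma_{ikj}$},\\
\p_\nu(\phi_{ik}-\phi_{ij})=f^+,\quad\p_\nu(\phi_{ij}-\phi_{kj})=f^-&\mbox{on $\Gamma_{ikj}$}.
\end{cases}
\end{equation}
We say that $\phi$ is \emph{compatible} if it satisfies the second condition. Let $\mathcal N$ be the space of the homogeneous solutions
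$$\phi_{ij}=(v+A\nabla u_{ij}^*)\cdot x,\qquad v\in\R^3,\quad A^T=-A.$$

\begin{prop}\label{linear}
There exists $\alpha\in(0,1)$ with the following property. Given $f\in\mathcal C^1_{\alpha-1}$ and $f^\pm\in\mathcal C^2_\alpha$, there exist $\psi\in\mathcal N$ and a solution $\phi$ of \eqref{L} with $f+\psi$ in place of $f$. It is $C^{3,1/2}$ away from the corners. Near each corner it is the sum of a function in $\mathcal C^3_{1+\alpha}$ and a local homogeneous solution which is linear on each face. All these objects depend linearly and boundedly on the data.
\end{prop}

We need two lemmas. The first extends to arbitrary weights a computation from \cite{DS}.

\begin{lem}\label{exp}
The planar homogeneous problem at a corner has no nonzero solution $r^\mu\Phi(\vartheta)$ with $0<\mu<1$.
\end{lem}

\begin{proof}
The sum of $m_{ab}\Phi_{ab}$ over the faces containing $\vartheta$ is $C^1$ and periodic, and solves $\Phi''+\mu^2\Phi=0$. Hence it vanishes, and $\Phi$ is determined by $X:=m_{ik}\Phi_{ik}$ and $Y:=-m_{lj}\Phi_{lj}$. In particular $\Phi_{ij}=0$, $m_{il}\Phi_{il}=Y$ and $m_{kj}\Phi_{kj}=-X$. The conditions on the two outer rays give
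$$X=X_0\cos\mu\Big(\vartheta+\frac\theta2+\frac\pi2\Big),\qquad Y=Y_0\cos\mu\Big(\vartheta-\frac\theta2-\frac\pi2\Big).$$
On the inner rays we have $m_{il}X'=m_{ik}Y'$ at $\theta/2$, and $m_{kj}Y'=m_{lj}X'$ at $-\theta/2$. A nonzero solution requires
$$\frac{\sin\mu(\theta+\pi/2)}{\sin(\mu\pi/2)}=\cos\theta.$$
Equality holds at $\mu=1$. The left side is strictly decreasing in $\mu\in(0,1]$, since $t\cot t$ decreases on $(0,\pi)$.
\end{proof}

\begin{lem}\label{bochner}
Let $\phi_{ij}$ be harmonic of degree one on the faces, $C^2$ up to the open sides, with $|\nabla\phi|\le C$ and $|D^2\phi|\le Cd^{\alpha-1}$. Assume that on each side $\phi$ satisfies the first equation in \eqref{J1}, and that $\phi^-:=\phi_{ik}-\phi_{kj}$ satisfies
$$\p_\nu\phi^-=0,\qquad\mbox{or}\qquad\phi^-=0,\quad\p_\nu\phi^-=const.$$
Then each $\phi_{ij}$ is linear. The same holds for any weights and any deformation of $\mathcal K$ whose sides are planar.
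\end{lem}

\begin{proof}
We integrate $\Delta_{S^2}|\nabla\phi_{ij}|^2=2|D^2\phi_{ij}|^2$ over the faces, with weights $m_{ij}$. The corners do not contribute. Near a side, with $\phi^+:=(m_{ik}\phi_{ik}+m_{kj}\phi_{kj})/m_{ij}$,
$$m_{ik}|\nabla\phi_{ik}|^2+m_{kj}|\nabla\phi_{kj}|^2=m_{ij}|\nabla\phi^+|^2+\frac{m_{ik}m_{kj}}{m_{ij}}|\nabla\phi^-|^2.$$
The functions $\phi^+$ and $\phi_{ij}$ join into a harmonic function, so their boundary terms cancel. If $\nabla'$ and $\Delta'$ act along the planar side, then
$$\tfrac12\p_\nu|\nabla\phi^-|^2=\nabla'\phi^-\cdot\nabla'\p_\nu\phi^--\p_\nu\phi^-\,\Delta'\phi^-=0.$$
Thus $D^2\phi=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
A weak solution is a compatible $\phi\in H^1$ such that
$$\sum m_{ij}\int_{D_{ij}}(\nabla_{S^2}\phi\cdot\nabla_{S^2}\varphi-2\phi\varphi+f\varphi)+\sum\int_{\Gamma_{ikj}}(m_{ik}f^+\varphi_{ik}-m_{kj}f^-\varphi_{kj})=0$$
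for all compatible $\varphi\in H^1$. This is a symmetric Fredholm problem. It suffices to prove the regularity of weak solutions and to show that the kernel is $\mathcal N$.

\emph{Step 1: Regularity.} Near an open side, $\phi^-$ solves a Neumann problem. After reflecting $\phi_{ij}$ across the side, its sum with $\phi^+$ solves a Neumann problem and its difference with $\phi^+$ solves a Dirichlet problem. So the Schauder estimates apply.

Near a corner we separate variables, as in \cite{K}. In stereographic coordinates $(r,\vartheta)$ the faces are sectors. Let $\Phi_n$ be an orthonormal basis of eigenfunctions of the angular problem, with eigenvalues $\mu_n^2$. They are trigonometric on each of the six arcs, hence uniformly bounded, and $\mu_n\ge cn$ for large $n$. We choose $\alpha$ so that, at every corner, no $\mu_n$ lies in $(1,1+\alpha]$.

Since $\phi\in H^1$, the $L^2$ norm of $\phi(r,\cdot)$ is at most $C|\log r|^{1/2}$. Its coefficients therefore satisfy
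$$(r\p_r)^2\phi_n-\mu_n^2\phi_n=O(r^{1+\alpha}),$$
uniformly in $n$. Finite energy excludes the solutions $r^{-\mu_n}$ and $\log r$, and we get
$$\phi_n=c_nr^{\mu_n}+O\big((1+\mu_n^2)^{-1}r^{1+\alpha}\big)\quad\mbox{for $r\le r_0$},\qquad|c_n|r_0^{\mu_n}\le C.$$
We sum over $n$ and use Lemma \ref{exp}. For $r\le r_0/2$, $\phi$ equals the terms with $\mu_n\in\{0,1\}$ up to $O(r^{1+\alpha})$. These terms agree up to $O(r^2)$ with a homogeneous solution of \eqref{L} which is linear on each face. The rescaled Schauder estimates put the remainder in $\mathcal C^3_{1+\alpha}$.

\emph{Step 2: The kernel.} By Step 1 and Lemma \ref{bochner}, a homogeneous solution is linear on each face. The vectors $m_{ij}\nabla\phi_{ij}$ sum to zero around each triangle, so they have the form $\dot p_j-\dot p_i$. After subtracting a common linear function we may assume $\dot p_0=\dot p_7=0$. The condition $\p_\nu\phi^-=0$ is the linearization of \eqref{tri}. By Proposition \ref{flat} c), $\phi\in\mathcal N$.
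\end{proof}

\section{Bending the cone}\label{S6}

In this section $m$ is close to $m^*$, and $\eta:=|m-m^*|$. First we deform $\mathcal K$ into a solution of the Euler--Lagrange equations of $J_m$.

\begin{prop}\label{bend}
For small $\eta$ there is a continuous map $\Xi=(\xi,\zeta):\mathcal K\to\R^3\times\R$, homogeneous of degree one, such that on each face
\begin{equation}\label{Xi}
|D\Xi|\le C\eta,\qquad|D^r\Xi|\le C\eta\,d^{1+\alpha-r},\quad r=2,3.
\end{equation}
The sets $(\mathrm{id}+\Xi)(E_{ij})$ are graphs of harmonic functions $u_{ij}$, which satisfy \eqref{J1} with the weights $m$ on the deformed sides.
\end{prop}

\begin{proof}
\emph{Step 1: The corners.} Let $T$ be a tetrahedron. By Subsection \ref{geom}, the equations \eqref{tri} for its triangles prescribe the Gram matrix of two independent vectors. Their solutions $(p^T_k)_{k\in T}$ near $(p_k)_{k\in T}$ thus form a manifold, which we parametrize smoothly by $m$ and $\omega_T\in\R^9$. Let $\ell_k^T:=p^T_k\cdot x-t_ky$, and let $A_T$ be the linear map of $\R^4$ with
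$$(\ell^T_k-\ell^T_l)\circ A_T=\ell_k-\ell_l\quad(k,l\in T),\qquad A_Tz-z\perp E_T.$$
Near $E_T$ it carries $\mathcal K$ onto an exact piecewise linear solution for the weights $m$. We look for
$$\Xi=\sum_T\chi_T(z)(A_Tz-z)+\Xi',$$
where $\chi_T$ is a cutoff of degree zero supported near $E_T$ and equal to $1$ around it, and $\Xi'$ is continuous on $\mathcal K$ and belongs to $\mathcal C^3_{1+\alpha}$ on each face.

\emph{Step 2: The equations.} For small $\Xi$ the deformed faces are graphs of functions $u_{ij}$, and
$$P_{ij}:=\nabla u_{ij}\circ(\mathrm{id}+\xi)=(I+D\xi)^{-T}(\nabla u_{ij}^*+\nabla\zeta).$$
We consider the system
\begin{equation}\label{NL}
\begin{gathered}
\operatorname{tr}\big(DP_{ij}(I+D\xi)^{-1}\big)-\psi_{ij}=0\quad\mbox{on $D_{ij}\cap S^2$},\\
|P_{ik}-P_{ij}|-\beta^+(m)=0,\qquad|P_{ij}-P_{kj}|-\beta^-(m)=0\quad\mbox{on $\Gamma_{ikj}$},
\end{gathered}
\end{equation}
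with unknowns $\omega$, $\Xi'$ and $\psi\in\mathcal N$. The trace is $\Delta u_{ij}\circ(\mathrm{id}+\xi)$. The second line is \eqref{J2}, since the differences of the gradients are normal to the deformed side.

The entries of $D\Xi$ lie in the Banach algebra of functions which, near each vertex, are constant up to an element of $\mathcal C^2_\alpha$. By Step 1 the expressions in the second line vanish at the corners. Hence the left sides of \eqref{NL} define a smooth map of $(m,\omega,\Xi',\psi)$ into $\mathcal C^1_{\alpha-1}\times\mathcal C^2_\alpha$, which vanishes at $(m^*,0,0,0)$.

\emph{Step 3: The differential.} Fix $m=m^*$. A variation $\dot\Xi$ has the compatible normal component $\phi_{ij}:=\dot\zeta-\nabla u^*_{ij}\cdot\dot\xi$, and $\dot P_{ij}=\nabla\phi_{ij}$. So the linearization of \eqref{NL} is the problem solved in Proposition \ref{linear}. We check that its solution $\phi$ comes from some $(\dot\omega,\dot\Xi')$.

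As in Step 2 of that proposition, the linear part of $\phi$ at a corner is $(\dot p_j^T-\dot p_i^T)\cdot x/m_{ij}$, where $\dot p^T$ solves the linearization of \eqref{tri}. It is therefore produced by some $\dot\omega_T$. After subtracting these contributions, we are left with a compatible $\phi'\in\mathcal C^3_{1+\alpha}$.

On each side there is a unique pair $(\dot\xi,\dot\zeta)$, with $\dot\xi$ parallel to $\nu$, such that $\dot\zeta-\nabla u^*_{ab}\cdot\dot\xi=\phi'_{ab}$ for the three adjacent faces. Indeed, two of these equations are independent, and the third follows by compatibility. We extend $\dot\xi$ to each face in $\mathcal C^3_{1+\alpha}$, and set $\dot\zeta:=\phi'_{ij}+\nabla u^*_{ij}\cdot\dot\xi$.

Thus the differential has a bounded right inverse. The implicit function theorem gives a solution of \eqref{NL} of size at most $C\eta$.

\emph{Step 4: $\psi=0$.} For all $v\in\R^3$ and antisymmetric $A$, we claim that
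\begin{equation}\label{bal}
\sum m_{ij}\int\Delta u_{ij}\,(v+A\nabla u_{ij})\cdot x=0,
\end{equation}
where the integrals are over the deformed faces in $S^2$. The part with $v$ follows from Green's formula and the first equation in \eqref{J1}. For the other part, let $Y:=Ax$. On each face $m_{ij}\Delta u_{ij}\,\p_Yu_{ij}$ is the divergence on $S^2$ of
$$m_{ij}\,\p_Yu_{ij}\,\nabla_{S^2}u_{ij}-\tfrac12\big(m_{ij}|\nabla_{S^2}u_{ij}|^2-2m_{ij}u_{ij}^2+1\big)Y.$$
These fields are bounded, and by \eqref{J1} their three fluxes through each side cancel. This proves \eqref{bal}.

We take $(v,A)$ to be parameters of $\psi$ of size at most $C\|\psi\|$. Then \eqref{bal} reads
$$\sum m^*_{ij}\int_{D_{ij}}\psi_{ij}^2=O(\eta)\|\psi\|^2,$$
hence $\psi=0$.
\end{proof}

Next we write the deformed cone as $U_\sigma$. We use the following covering, here and in Section \ref{S7}.

Given $x_0\in S^2$, the vertical line through $x_0$ crosses the interiors of some cells $E_k$, and we call these indices \emph{open at $x_0$}. They include $0$ and $7$. Between two consecutive open indices $i<j$, the line meets the relative interior of $E_T$ for a simplex $T$ with first index $i$ and last index $j$. We say that $T$ \emph{lies over $x_0$}, and we call its other indices, at most two, \emph{middle indices}. Indices in no such $T$ are \emph{closed at $x_0$}.

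Let $\OO$ be a small conical neighborhood of $x_0$. Over its closure the open cells have height at least $c|x|$, the closed cells are absent, and there are no corners except possibly the ray through $x_0$. We fix finitely many such $\OO$, together with strictly smaller conical neighborhoods $\OO'$ which cover $\R^3\setminus\{0\}$.

\begin{prop}\label{sigma}
For small $\eta$, and after subtracting a linear function from the $u_{ij}$'s, the deformed cone is the graph of $U_\sigma$ for some $\sigma$ of degree one. It is the image of $\mathcal K$ under a bi-Lipschitz map of $\R^4$. The function $\sigma_k$ is harmonic in $\Omega_k:=\{w_k^0>0\}$, and on $S^2$
\begin{equation}\label{sig}
|\nabla\sigma_k-p_k|\le C\eta,\qquad|D^r\sigma_k|\le C\eta\,d_k^{1+\alpha-r}\quad(r=2,3),
\end{equation}
\begin{equation}\label{lam}
\lambda_k\ge c\dist(x,\Omega_k).
\end{equation}
Here $d_k$ is the distance to the deformed corners in which $k$ is a middle index.
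\end{prop}

\begin{proof}
The map $\Xi$ is $C\eta$-Lipschitz on $\mathcal K$. We extend it to $\R^4$ with the same property and homogeneity, so that $\Theta:=\mathrm{id}+\Xi$ is bi-Lipschitz. The preimage of a vertical line is an almost vertical curve, along which $\ell_j-\ell_i$, $i<j$, strictly decreases as we move up. Hence $\Theta(\mathcal K)$ is the union of the graphs of ordered Lipschitz functions $u_1,\ldots,u_7$, and the interior of $\Theta(E_k)$ is $\{u_{k+1}<y<u_k\}$.

In $\Omega_k:=\{u_k>u_{k+1}\}$, the partial sum $s_k$ is the sum of $m_{ab}u_{ab}$ over the faces above the $k$-th cell. By \eqref{J1} it is harmonic there, and $\nabla s_k=p_k+O(\eta)$. Similarly $s_7$ is harmonic in $\R^3$, hence linear and of size $O(\eta)$. We subtract $s_7/t_7$ from all components, which preserves \eqref{Xi}.

We extend $s_k$ from $\Omega_k$ in each $\OO$. If $k$ is open we take $s_k$, and if $k$ is closed we take $p_k\cdot x$. Otherwise $k$ is a middle index of some $T$ with ends $i,j$, and it is adjacent in $T$ to one of them, say $i$. Then $\Omega_k$ coincides in $\OO$ with the interior of the deformed face $ik$, where $s_k=s_i+m_{ik}u_{ik}$. The function $s_i$ is harmonic in a neighborhood of $\overline\OO\cap S^2$. We extend $u_{ik}$ by extending $\Xi$ from $D_{ik}$ with the bounds \eqref{Xi}; near a vertex this is done on dyadic annuli, after subtracting the linear part. A partition of unity now gives $\sigma_k$, which equals $s_k$ in $\Omega_k$ and satisfies \eqref{sig}.

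It remains to prove \eqref{lam} for $\lambda_k:=s_k-\sigma_k$, since then \eqref{lcp} holds. Let
$$q_k(x,y):=\max_j\big(s_j(x)-t_jy\big)-\big(\sigma_k(x)-t_ky\big).$$
On $\Theta(E_j)$ the maximum equals $\sigma_j-t_jy$. By \eqref{sig}, the function $q_k\circ\Theta-(\max_j\ell_j-\ell_k)$ is $C\eta$-Lipschitz, and it vanishes on $E_k$. Since $\max_j\ell_j-\ell_k\ge c\dist(z,E_k)$, we find $q_k\ge c\dist(z,\Theta(E_k))$. At $y=u_k(x)$ this gives \eqref{lam}.
\end{proof}

\section{Minimality}\label{S7}

In this section we prove that the cones of Proposition \ref{sigma} are minimizers.

\begin{prop}\label{min}
If $\eta$ is small, then every competitor satisfies
$$J_m(V)-J_m(U_\sigma)\ge\frac14\D\ge c\int\frac{|w-w^0|^2}{|x|^2}\,dx.$$
\end{prop}

Proposition \ref{hardy} applies to $m$ and $\sigma$ for small $\eta$. Hence, for a small fixed $c_0$, the set
$$\mathcal B:=\{\rho\ge c_0|x|\}\qquad\mbox{satisfies}\qquad|\mathcal B|\le C\D.$$
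In each $\OO$ we have $w_k^0\ge c|x|$ for open $k$ and, by \eqref{lam}, $\lambda_k\ge c|x|$ for closed $k$. So in $\OO\setminus\mathcal B$ the set $F\cup\{0,7\}$ contains all open indices and no closed ones.

The errors in \eqref{id} are singular at the corners, and we need a weighted estimate there. Fix one of the neighborhoods $\OO$ and a triangle or tetrahedron $T$ over its center, with ends $i,j$. We consider the subsystem whose nodes are the indices in $T$, and we mark its quantities by a prime. Thus $\sigma'$ and $s'$ are the values of $\sigma$ and $s$ at the middle indices, minus the linear interpolation of their values at $i$ and $j$, and $w':=G'^{-1}s'$.

In $\OO$, the solution of \eqref{lcp} for $\sigma'$ is the restriction of $(w^0,\lambda)$ to the middle indices. By concavity $w'_k\ge w_k$. Outside $\mathcal B$ we have $w_k'=w_k$, $\rho'\le\rho$ and $|R'|\le C|R|$. In $\mathcal B$ we have $\rho'\le C|x|\le C\rho$ and $|R'|\le C(1+|R|)$. Also, $w'-w'^0$ is a linear function of $w-w^0$, and $w'\cdot\lambda'\le|w'-w'^0|\rho'$. Therefore $\Psi'\le C(|w-w^0|^2+\rho^2)$, and Proposition \ref{hardy} gives
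\begin{equation}\label{sub}
\int_\OO\Big(|R'|^2+\frac{\Psi'}{|x|^2}\Big)dx\le C\D.
\end{equation}

Let $z_0\in E_T$ be the point over the center of $\OO$, and let $L$ be the line through the projection of $\Theta(z_0)$. Then $\sigma'=0$ on $L\cap\OO$. If $T$ is a tetrahedron, $L$ contains its deformed corner. Set
$$d:=\dist(x,L),\qquad\varphi:=d^{\alpha-1}|x|^{-\alpha}.$$
In $\OO$ we have
\begin{equation}\label{phi}
\varphi d\le1,\qquad\rho'\le C|\sigma'|\le Cd,\qquad|D^2\sigma'|\le C\eta\varphi.
\end{equation}

\begin{lem}\label{trace}
We have
$$\int_{\OO'}\Big(\frac\varphi d\,\Psi'+\varphi\rho'\Big)dx\le C\D.$$
\end{lem}

\begin{proof}
The matrix $\nabla\sigma'$ is $C\eta$-close to a constant surjective matrix which annihilates the center of $\OO$. So there is a unit vector $e\perp L$ such that all components of $G'^{-1}\p_e\sigma'$ are at least $c$. Let $Z_0$ be the field of Lemma \ref{field} in the plane $L^\perp$, with $\gamma=1-\alpha$ and $\theta$ small, extended to be constant along $L$. Let $\chi$ be a cutoff of degree zero, supported in $\OO$ and equal to $1$ in $\OO'$. We set $Z:=\chi^2|x|^{-\alpha}Z_0$, which belongs to $W^{1,1}_{loc}\cap L^2_{loc}$. By Lemma \ref{point},
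$$\dv(\Psi'Z)\ge c\chi^2\Big(\frac\varphi d\Psi'+\varphi\rho'\Big)-C\chi\frac\varphi{|x|}\Psi'-C\chi^2\varphi(\sqrt{\Psi'}+\rho')|R'|.$$
By \eqref{phi}, $\varphi^2\le\varphi/d$ and $(\varphi\rho')^2\le C\varphi\rho'$. The Cauchy--Schwarz inequality then bounds the two negative terms by half of the positive one plus $C(|R'|^2+\Psi'/|x|^2)$. We integrate and use \eqref{sub}.
\end{proof}

\begin{lem}\label{gerr}
In $\OO'\setminus\mathcal B$ we have $|g'_{F'}-g'_{F'_0}|\le C\eta\,\varphi\rho'$.
\end{lem}

\begin{proof}
Fix $x$, and keep the set $F'=F'(x)$ fixed. Set the components of $w'^0(x)$ off $F'$ and those of $\lambda'(x)$ on $F'$ equal to zero. This changes $\sigma'(x)=G'w'^0-\lambda'$ by at most $C\rho'$, and moves it into the closure of the region where the correct set of nodes is $F'$. Since $\nabla\sigma'$ is close to a constant surjective matrix, there is a point $\bar x$ in the closure of $\{F_0'=F'\}$ with $|\bar x-x|\le C\rho'$. If $c_0$ is small, the segment $[x,\bar x]$ lies in $\OO$.

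On a deformed face $ab$ we have $m_{ab}\nabla u_{ab}=\nabla\sigma_b-\nabla\sigma_a$. By \eqref{gF} and the second equation in \eqref{J1}, the function $g'_{F_0'}$ is continuous across the sides, hence in $\OO$. So $g'_{F'}-g'_{F'_0}$ is continuous and vanishes at $\bar x$. By \eqref{phi}, its derivative along the segment is at most $C\eta\varphi$. Finally, the average of $d^{\alpha-1}$ on any segment that starts at $x$ is at most $Cd(x)^{\alpha-1}$, since $\alpha>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{min}]
We estimate the last two terms in \eqref{id}.

By \eqref{gF}, \eqref{edge}, \eqref{sig} and Proposition \ref{flat} b), the sum which defines $g_F$ telescopes up to small errors. At most one pair $ij\prec F$ is a diagonal, and there is none for $F_0$. Hence
$$|g_F-g_{F_0}|\le C\eta+C_1\eps\chi_{\mathcal E}.$$
We use this bound in $\mathcal B$, where it contributes at most $(C\eta+\frac12)\D$ by Proposition \ref{hardy} and \eqref{eps}.

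In $\OO'\setminus\mathcal B$, both $F$ and $F_0$ contain the open indices and no closed ones. Then $g_F-g_{F_0}$ is the sum of the quantities $g'_{F'}-g'_{F'_0}$ over the triangles and tetrahedra over the center. By Lemmas \ref{trace} and \ref{gerr}, these regions contribute at most $C\eta\D$.

Since $w_k^0\Delta\sigma_k=0$, the last term in \eqref{id} equals $-2\int w\cdot\Delta\sigma\,dx$. We claim that
$$|\Delta\sigma_k|\le C\eta\,\lambda_k\,d_k^{\alpha-2}|x|^{-\alpha}.$$
If $\dist(x,\Omega_k)\le d_k/2$, this follows by integrating the bound for $D^3\sigma_k$ from the nearest point of $\overline\Omega_k$ and using \eqref{lam}. Otherwise it follows from the bound for $D^2\sigma_k$ and \eqref{lam}.

In a given $\OO'$ there are two possibilities. If $k$ is a middle index of a tetrahedron over the center, then $d_k\ge cd$ and $w_k\lambda_k\le w'_k\lambda_k\le\Psi'$, and we apply Lemma \ref{trace}. If not, then $d_k\ge c|x|$ and $w_k\lambda_k\le|w-w^0|\rho$, and we apply Proposition \ref{hardy}. In both cases the integral of $w_k|\Delta\sigma_k|$ is at most $C\eta\D$.

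In conclusion $J_m(V)-J_m(U_\sigma)\ge(\frac12-C\eta)\D$. The second inequality of the proposition is contained in Proposition \ref{hardy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $m$ be close to $m^*$ and outside the closed null set of Proposition \ref{flat} d). Such weights form a nonempty open set. The cone $U_\sigma$ satisfies a) by Proposition \ref{sigma}. It is minimizing and satisfies c) by Proposition \ref{min}.

Assume that all $u_{ij}$'s are linear. By \eqref{J1}, $m_{ij}\nabla u_{ij}=\tilde p_j-\tilde p_i$ for some vectors $\tilde p_k=p_k+O(\eta)$ with $\tilde p_0=\tilde p_7=0$, and these vectors satisfy \eqref{tri}. We obtain a solution of \eqref{edge} near $(p,h)$, which contradicts the choice of $m$. Hence some harmonic function $u_{ij}$ is not linear, and $U_\sigma$ is not piecewise linear.

By Lemma \ref{bochner}, some deformed side is not planar. It is part of a free boundary, and it is the cone over a $C^3$ curve in $S^2$ which is not a geodesic. This proves b).
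\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $U$ minimizes $J_m$ and $\mu>0$, then $U/\sqrt\mu$ minimizes $J_{\mu m}$. So Theorem \ref{T2} holds for all $m$ in an open cone of $(0,\infty)^7$. For every large $N$ this cone contains an integer vector with sum $N$, and we conclude by Lemma \ref{select}.
\end{proof}

\begin{thebibliography}{BBBB}

\bibitem[AC]{AC} H. W. Alt, L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981), 105--144.

\bibitem[BBBB]{BBBB} R. E. Barlow, D. J. Bartholomew, J. M. Bremner, H. D. Brunk, \emph{Statistical inference under order restrictions}, Wiley, 1972.

\bibitem[B]{B} K. A. Brakke, \emph{Minimal cones on hypercubes}, J. Geom. Anal. 1 (1991), 329--338.

\bibitem[CJK]{CJK} L. A. Caffarelli, D. Jerison, C. E. Kenig, \emph{Global energy minimizers for free boundary problems and full regularity in three dimensions}, Contemp. Math. 350 (2004), 83--97.

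\bibitem[DJ]{DJ} D. De Silva, D. Jerison, \emph{A singular energy minimizing free boundary}, J. Reine Angew. Math. 635 (2009), 1--21.

\bibitem[DS]{DS} D. De Silva, O. Savin, \emph{An energy model for harmonic functions with junctions}, arXiv:2304.14203.

\bibitem[DSS]{DSS} D. De Silva, O. Savin, H. Shahgholian, \emph{Triple junctions in multi-phase obstacle type problems}, arXiv:2610.18270.

\bibitem[FHLS]{FHLS} J. Fischer, S. Hensel, T. Laux, T. M. Simon, \emph{Local minimizers of the interface length functional based on a concept of local paired calibrations}, arXiv:2212.11840.

\bibitem[JS]{JS} D. Jerison, O. Savin, \emph{Some remarks on stability of cones for the one-phase free boundary problem}, Geom. Funct. Anal. 25 (2015), 1240--1257.

\bibitem[K]{K} V. A. Kondrat'ev, \emph{Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Obshch. 16 (1967), 209--292.

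\bibitem[LM]{LM} G. Lawlor, F. Morgan, \emph{Paired calibrations applied to soap films, immiscible fluids, and surfaces or networks minimizing other norms}, Pacific J. Math. 166 (1994), 55--83.

\bibitem[M]{M} K. Ma, \emph{The Alt--Phillips multiple membrane free boundary problem}, arXiv:2611.11736.

\bibitem[O]{O} OpenAI, \emph{The critical dimension for one-phase Bernoulli minimizers}, preprint (2026), github.com/openai/math.

\bibitem[SY]{SY} O. Savin, H. Yu, \emph{Free boundary regularity in the multiple membrane problem in the plane}, arXiv:2109.10182.

\bibitem[T]{T} J. E. Taylor, \emph{The structure of singularities in soap-bubble-like and soap-film-like minimal surfaces}, Ann. of Math. 103 (1976), 489--539.

\bibitem[V]{V} \'A. Valfells, \emph{Minimal piecewise linear cones in $\R^4$}, arXiv:2208.13718.

\end{thebibliography}

\end{document}
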